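\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\calm}{\mathcal M}
\newcommand{\calh}{\mathcal H}
\newcommand{\calt}{\mathcal T}
\newcommand{\mono}{\mathsf M}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\title{Hyperelliptic and trielliptic monodromy by point pushing}
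\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give one short argument which determines the $\ZZ/\ell$ and $\ZZ_\ell$
monodromy of the moduli space of hyperelliptic curves and of each component
of the moduli space of trielliptic curves. It recovers the results of Achter
and Pries, with one necessary correction: the trielliptic monodromy group
contains the special unitary group with index six, rather than being equal
to it.

\noindent{\bf keywords} monodromy, hyperelliptic, trielliptic, point pushing,
transvection
\end{abstract}

\section{Introduction}

Consider a family $C\to S$ of smooth proper curves over a connected base with
geometric point $s$, and a prime $\ell$ invertible on $S$. For $R=\ZZ/\ell$
or $R=\ZZ_\ell$, the Tate module of the Jacobian gives a representation
\[
\pi_1(S,s)\longrightarrow \Aut\bigl(T_\ell\Pic^0(C_s)\otimes_{\ZZ_\ell}R\bigr),
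\]
whose image is the monodromy group $\mono_R(S)$. Achter and Pries \cite{AP}
studied this group when $S$ is the moduli stack $\calh_g$ of hyperelliptic
curves, or a component $\calt$ of the moduli stack of trielliptic curves
($\ZZ/3$-covers of the line). They also treated the stacks $\til\calh_g$ and
$\til\calt$ in which the ramification points are labeled. We prove the
following two theorems.

\paragraph{Theorem \ref{thhe}}
{\it Suppose $g\ge1$, $\ell$ is an odd prime, and $k$ is an algebraically
closed field with $2\ell\in k^\times$. For $R=\ZZ/\ell$ and $R=\ZZ_\ell$,
both $\mono_R(\calh_g\otimes k)$ and $\mono_R(\til\calh_g\otimes k)$ are
isomorphic to $\Sp_{2g}(R)$.}

\paragraph{Theorem \ref{thtri}}
{\it Suppose $g\ge2$, $\ell\ge5$ is prime, and $k$ is an algebraically closed
field with $3\ell\in k^\times$. For $R=\ZZ/\ell$ and $R=\ZZ_\ell$, and for
all components $\calt$ and $\til\calt$ in genus $g$,
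\begin{align*}
\mono_R(\calt\otimes k)&\cong\{\tau\in \U_g(R):\det\tau\in\mu_6\},\\
\mono_R(\til\calt\otimes k)&\cong\{\tau\in \U_g(R):\det\tau\in\mu_3\}.
\end{align*}
In particular, both groups contain $\SU_g(R)$.}

\medskip

Here $\mu_3\subset\mu_6=\ZZ[\zeta_3]^\times$, and $\U_g(R)$ is the isometry
group of a perfect Hermitian form on $(R\otimes\ZZ[\zeta_3])^g$. Every such
form has an orthonormal basis, so $\SU_g(R)$ is the group called
$\mathrm{SG}_{(r,s)}(R)$ in \cite{AP}, whatever the signature $(r,s)$.

Theorem \ref{thhe} is \cite[Th.\ 3.4, Cor.\ 3.5]{AP}. Theorem \ref{thtri} is
the corrected form of \cite[Th.\ 3.9, Cor.\ 3.10]{AP}, where both groups are
said to equal $\SU_g(R)$ for $g\ge3$. The substance of that statement is the
lower bound, which we prove in full. The upper bound is false; see Remark
\ref{Rdet}.

Several other proofs and generalizations are known. Theorem \ref{thhe} goes
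back to unpublished work of J.-K.\ Yu. It can be deduced by specialization
from A'Campo's computation of the integral monodromy over $\CC$ \cite{AC},
and Hall \cite{Hall} derives it from the classification of irreducible groups
generated by transvections. Rains \cite{Rains} treats far more general cyclic
covers, using the classification of groups generated by pseudoreflections
and an $\ell$-adic lifting theorem. Kim \cite{Kim} combines the degenerations
of \cite{AP} with an arithmeticity theorem. The work closest to ours is that
of Nesterov \cite{Nes}, who computes the mod-$\ell$ monodromy of labeled
covers of odd prime degree over $\CC$, determinant included. Following
Venkataramana \cite{Ven}, he finds a unipotent radical from explicit Gassner
matrices and an irreducibility argument. He then uses primitivity, the
classification of transvection groups, and induction on the number of branch
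points.

Our proof has two steps. Draw a circle on the sphere over which the cover is
trivial. Twisting about the circle gives a transvection, and pushing the
circle around the branch points gives the rest of a unipotent radical (Lemma
\ref{Lpush}). Two such circles force the monodromy group to be transitive on
isotropic lines, so it contains every transvection (Proposition \ref{Pall}).
The argument is the same for both degrees, for every genus and signature, and
for split and inert $\ell$. There is no induction on the genus and hence no
base case. We need no matrices for the braid action, no irreducibility
statement, and no theorem on subgroups of classical groups. Besides basic
facts on braids and moduli, we quote only Grothendieck's specialization
theorem and the fact that transvections generate $\Sp$, $\SL$ and $\SU$ over
a finite field of odd order.

The ingredients have a history, and we claim only the route through them.
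The use of a set of branch points with trivial total monodromy to produce a
unipotent radical comes from \cite{Ven}. Lifted twists, the skew-Hermitian
intersection form and unipotent (Eichler) transformations are the tools of
Looijenga \cite{Lo1,Lo2} and of \cite{GLLM} for covers of surfaces of higher
genus. Point pushing is due to Birman; see \cite[\S4.2]{FM}.

\section{Cyclic covers of the projective line}

\subsection{Moduli spaces}\label{Smoduli}

Let $d\in\{2,3\}$, let $\zeta=\exp(2\pi i/d)$, and let $\OO=\ZZ[\zeta]$. Fix
$n\ge4$ and $\gamma_1,\dots,\gamma_n\in\{1,\dots,d-1\}$ with sum divisible by
$d$. We consider the smooth proper curves with automorphism given by
\begin{equation}\label{Ecurve}
y^d=a\prod_{i=1}^n(x-b_i)^{\gamma_i},\qquad \sigma(x,y)=(x,\zeta y),
\end{equation}
where $a\neq0$ and the $b_i$ are distinct. Their genus is $g=(d-1)(n-2)/2$.
Let $\calm$ be the moduli stack of these pairs $(C,\sigma)$ over $\OO[1/d]$,
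and let $\til\calm$ be the stack which also records the numbering of the
ramification points. For $d=2$ we obtain $\calh_g$ and $\til\calh_g$ with
$g\ge1$. For $d=3$, by Kummer theory, we obtain all the components $\calt$
and $\til\calt$ with $g\ge2$. (The labeled stacks of \cite{AP} include stable
curves. They are smooth and contain ours as dense open substacks
\cite[\S2]{Ek}, so the monodromy groups are the same.)

Let $\til P\subset\mathbb A^{n+1}$ be the space of parameters
$(a,b_1,\dots,b_n)$. The group $\Sigma$ of permutations preserving
$(\gamma_i)$ acts freely on it; set $P=\til P/\Sigma$. The maps
$\til P\to\til\calm$ and $P\to\calm$ are smooth and surjective. A geometric
fiber is the space of choices of $x$ and $y$ on a given curve, which is a
$\mathbb G_m$-torsor over an open subset of $\PGL_2$ and is therefore
connected. Hence both maps are surjective on fundamental groups, and we may
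compute monodromy on $\til P$ and $P$.

\subsection{Homology}

Fix a complex curve $C$ as in \eqref{Ecurve}, with quotient map
$\psi:C\to S^2$ and branch set $B=\{b_1,\dots,b_n\}$. Let $H=H_1(C,\ZZ)$.
Since the quotient has genus zero, $\sum_j\sigma^j$ annihilates $H$. Thus $H$
is a free $\OO$-module on which $\zeta$ acts as $\sigma$. In terms of the
intersection product, define
\[
\ang{z,w}=\sum_{j\in\ZZ/d}(z\cdot\sigma^jw)\,\zeta^j\in\OO .
\]
This form is $\OO$-linear in $z$, and
\begin{equation}\label{Eform}
\ang{w,z}=-\overline{\ang{z,w}},\qquad
\Tr_{\OO/\ZZ}\ang{z,w}=d\,(z\cdot w).
\end{equation}
In particular, it is perfect once $d$ is inverted. For $d=2$ it is twice the
intersection form.

Let $\Gamma\subset\Aut(H)$ be the group induced by the orientation-preserving
homeomorphisms of $C$ which commute with $\sigma$. Let $\til\Gamma$ be the
subgroup induced by those which also fix every ramification point. Both
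groups consist of $\OO$-linear isometries of $\ang{\cdot,\cdot}$.

\subsection{Split circles}

A smooth simple closed curve $c\subset S^2-B$ is a {\em split circle} if
there are branch points on both sides of it, and the $\gamma_i$ on either
side sum to $0$ modulo $d$. Then $\psi^{-1}(c)$ consists of $d$ disjoint
circles $\sigma^j\til c$. We orient $\til c$ and call $e=[\til c\,]\in H$ a
{\em class of $c$}. By disjointness, $\ang{e,e}=0$.

\begin{lemma}\label{Lpair}
There are two split circles whose classes $e,f$ satisfy
$\ang{f,e}\in\OO[1/d]^\times$.
\end{lemma}

\begin{proof}
Renumber so that $\gamma_1=\gamma_2$. Among the other $n-2\ge2$ branch points
there is a set $Q$ whose exponents sum to $-\gamma_1$ modulo $d$: take one
point with exponent $-\gamma_1$ if there is one, and otherwise (so $d=3$) two
points with exponent $\gamma_1$. Choose discs $D$ and $D'$ whose boundaries
$c$ and $c'$ cross transversally at exactly two points, with
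\[
B\cap D=Q\cup\{b_1\},\qquad B\cap D'=Q\cup\{b_2\}.
\]
Both $c$ and $c'$ are split. A lift of $c'$ crosses $\psi^{-1}(c)$ twice,
with opposite signs. The crossings lie on different components of
$\psi^{-1}(c)$. Otherwise the boundary of $D-D'$ would lift to a closed
curve, which is impossible because it encloses the single branch point $b_1$.
So $\ang{f,e}$ is a difference of two distinct powers of $\zeta$, and this
divides $d$.
\end{proof}

The next lemma is the main point of the paper.

\begin{lemma}\label{Lpush}
Let $e$ be a class of a split circle $c$.
\begin{enumerate}
\item[(a)] The transvection $z\mapsto z+\ang{z,e}e$ belongs to $\til\Gamma$.
\item[(b)] For each $w\in H$ with $\ang{w,e}=0$ there is
$\varphi\in\til\Gamma$ such that
\[
\varphi(z)\equiv z+\ang{z,e}w \pmod{\OO e}\qquad\text{for all }z\in H.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The Dehn twist about $c$ lifts to the product of the twists about the
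disjoint circles $\sigma^j\til c$. By \cite[Prop.\ 6.3]{FM}, this product or
its inverse sends $z$ to $z+\sum_j(z\cdot\sigma^je)\sigma^je=z+\ang{z,e}e$.
This proves (a).

For (b), let $D_1,D_2$ be the closed discs bounded by $c$, and let
$X_i=\psi^{-1}(D_i)$. Each $X_i$ is connected, since it contains a totally
ramified point. By \eqref{Eform}, $w\cdot\sigma^je=0$ for all $j$. The
Mayer--Vietoris sequence then gives $w=w_1+w_2$ with $w_i$ coming from
$H_1(X_i)$. We have $\ang{w_i,e}=0$, so if $\varphi_i$ works for $w_i$ then
$\varphi_1\varphi_2$ works for $w$. We may therefore assume that $w$ comes
from $H_1(X_1)$.

Collapse $c$ to a point $o$, and each circle $\sigma^j\til c$ to its own
point $\sigma^j\til o$. Then $C$ becomes a space $\overline C$ which is
homotopy equivalent to $C$ with $d$ discs attached, so
$H_1(\overline C)=H/\OO e$. The disc $D_1$ becomes a sphere $\overline D_1$,
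and $X_1$ becomes a closed surface $\overline X_1\subset\overline C$ which
covers $\overline D_1$ with branch set $B\cap D_1$.

Represent $w$ by a smooth loop $\til\alpha$ in $\overline X_1$ which is based
at $\til o$ and misses the ramification points. Let $\alpha$ be its image in
$\overline D_1$. Push $o$ along $\alpha$: that is, choose an isotopy $h_t$ of
$\overline D_1$, fixing the branch points, such that $h_0$ is the identity,
$h_t(o)=\alpha(t)$, and $h_1$ is the identity near $o$. Lift it to an isotopy
$\til h_t$ of $\overline X_1$ which starts at the identity. The lift commutes
with $\sigma$, and it drags $\sigma^j\til o$ around the closed loop
$\sigma^j\til\alpha$. Hence $\til h_1$ is the identity near each
$\sigma^j\til o$. We may thus regard $\til h_1$ as a homeomorphism of $X_1$
and extend it by the identity on $X_2$. This defines $\varphi\in\til\Gamma$.

Represent $z\in H$ by a cycle transverse to $\psi^{-1}(c)$. Its image in
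$\overline C$ is $z_1+z_2$, where $z_i$ is the part coming from $X_i$, and
\[
\partial z_1=\pm\sum_j(z\cdot\sigma^je)\,\sigma^j\til o ,
\]
with a sign that depends only on the orientation of $c$. The chain $z_2$ is
not moved. The homotopy $\til h_t$ shows that $\til h_1(z_1)-z_1$ is
homologous to the cycle traced out by $\partial z_1$. So in $H/\OO e$,
\[
\varphi(z)-z=\pm\sum_j(z\cdot\sigma^je)\,\sigma^jw=\pm\ang{z,e}w .
\]
If the sign is negative, use the reverse of $\til\alpha$ instead.
\end{proof}

\section{Monodromy groups}

Fix a prime $\ell\nmid 2d$, and an algebraically closed field $k$ over
$\OO[1/d\ell]$. Put $A=\OO\otimes\ZZ_\ell$ and $V=H\otimes\ZZ_\ell$. The ring
$A$ has at most two maximal ideals, and conjugation on $A$ has fixed ring
$\ZZ_\ell$. Let $\U(V)$ be the group of $A$-linear isometries of $V$, and
$\SU(V)$ its subgroup of determinant one; define $\U(V/\ell)$ and
$\SU(V/\ell)$ likewise. For $d=2$ these are all symplectic groups. For $d=3$
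they are the groups of the Hermitian form $\sqrt{-3}\,\ang{\cdot,\cdot}$. Let
$G$ and $\til G$ be the closures of $\Gamma$ and $\til\Gamma$ in $\U(V)$.

\subsection{Comparison with topology}

We use Grothendieck's specialization theorem in the following form
\cite[Exp.\ XIII, \S2]{SGA1}, \cite[App.\ A]{LO}. {\it Let $W$ be a complete
discrete valuation ring of characteristic zero with algebraically closed
residue field. Let $X$ be the complement of a relative normal crossings
divisor in a smooth proper $W$-scheme with connected geometric fibers. Then
the fundamental group of each geometric fiber of $X$ surjects onto
$\pi_1(X)$.} No tameness hypothesis is needed, because the generic points of
the divisor have characteristic zero.

\begin{lemma}\label{Lcompare}
We have $\mono_{\ZZ_\ell}(\calm\otimes k)\cong G$ and
$\mono_{\ZZ_\ell}(\til\calm\otimes k)\cong\til G$. The mod-$\ell$ monodromy
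groups are the images of $G$ and $\til G$ in $\U(V/\ell)$.
\end{lemma}

\begin{proof}
By Section \ref{Smoduli} we may work with $P$ and $\til P$. Suppose first
that $k$ has positive characteristic, and let $W$ be its ring of Witt
vectors. The coordinates $a$, $b_2-b_1$, $b_1$ and the pointed line
$(\PP^1;b_1,\dots,b_n,\infty)$ identify $\til P$ with
$\mathbb G_m^2\times\mathbb A^1\times M_{0,n+1}$. This is the complement of a
relative normal crossings divisor in $(\PP^1)^3\times\overline M_{0,n+1}$
\cite{Kn}, so the specialization theorem applies to $\til P_W$. Its
conclusion holds for $P_W$ too, since $\pi_1(P)$ is an extension of $\Sigma$
by $\pi_1(\til P)$, both over $W$ and on each geometric fiber. The special
and generic geometric fibers thus have the same monodromy. Monodromy is also
unchanged by an extension of algebraically closed fields, so in all cases we
may take $k=\CC$.

A loop in $P(\CC)$ moves the branch points. Extending this motion to an
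isotopy of $S^2$ and lifting it shows that the monodromy of the loop lies in
$\Gamma$. Conversely, a homeomorphism as in the definition of $\Gamma$
descends to a mapping class of $(S^2,B)$ which preserves the exponents. Every
mapping class comes from a braid \cite[\S9.1]{FM}, so some loop has the
required monodromy up to a power of $\sigma$. Finally, $\sigma$ is itself the
monodromy of a loop of $a$ around $0$. Hence the topological monodromy group
of $P$ is $\Gamma$. Using pure braids, that of $\til P$ is $\til\Gamma$. The
\'etale monodromy groups are the closures of these.
\end{proof}

\subsection{Transvections and monodromy}

Call $u\in V$ {\em null} if $\ang{u,u}=0$ and $\ang{V,u}=A$. A null vector
defines the transvections
\[
T_u(r):z\mapsto z+r\ang{z,u}u\qquad(r\in\ZZ_\ell),
\]
which form a subgroup of $\SU(V)$ depending only on the line $Au$. Two null
vectors $u,v$, or the lines they span, are {\em opposite} if
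$\ang{u,v}\in A^\times$.

\begin{lemma}\label{Lopp}
For any null vectors $e$ and $u$, some null vector is opposite to both.
\end{lemma}

\begin{proof}
A vector space is not the union of two proper subspaces. Applying this to
$V/\mathfrak mV$ for each maximal ideal $\mathfrak m$ of $A$, we find
$z\in V$ such that $\ang{z,e}$ and $\ang{z,u}$ are units. Rescale so that
$\ang{z,e}=1$. For $r\in\ZZ_\ell$, the vector
$v=z+(\frac12\ang{z,z}+r)e$ satisfies $\ang{v,v}=0$, $\ang{v,e}=1$ and
\[
\ang{v,u}=\ang{z,u}+(\tfrac12\ang{z,z}+r)\ang{e,u}.
\]
Since $\ang{z,u}$ is a unit, this lies in a given $\mathfrak m$ for at most
one class of $r$ modulo $\ell$. There are at most two ideals $\mathfrak m$
and $\ell\ge3$, so some $r$ makes $\ang{v,u}$ a unit.
\end{proof}

\begin{proposition}\label{Pall}
The group $\til G$ contains $T_u(r)$ for every null $u$ and every
$r\in\ZZ_\ell$.
\end{proposition}

\begin{proof}
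Say that a null vector $u$ is {\em good} if $\til G$ contains all the
$T_u(r)$, and the null lines opposite to $u$ lie in a single $\til G$-orbit.
This property depends only on the $\til G$-orbit of the line $Au$.

The classes $e,f$ of Lemma \ref{Lpair} are opposite null vectors. We check
that $e$ is good; the same proof applies to $f$. Since $\til G$ is compact,
Lemma \ref{Lpush} extends by continuity: $\til G$ contains every $T_e(r)$,
and part (b) holds with $V$, $A$, $\til G$ in place of $H$, $\OO$,
$\til\Gamma$. Let $v,v'$ be null vectors opposite to $e$, rescaled so that
$\ang{v,e}=\ang{v',e}=1$. Taking $w=v'-v$ gives $\varphi\in\til G$ with
$\varphi(v)=v'+\lambda e$ for some $\lambda\in A$. Now
\[
0=\ang{\varphi(v),\varphi(v)}=\bar\lambda-\lambda ,
\]
so $\lambda\in\ZZ_\ell$ and $T_e(-\lambda)\varphi(v)=v'$. Thus $e$ is good.

Let $u$ be any null vector, and choose a null $v$ opposite to both $e$ and
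$u$. The lines $Av$ and $Af$ are opposite to the good vector $e$, so they lie
in one orbit and $v$ is good. The lines $Au$ and $Ae$ are opposite to the
good vector $v$, so they lie in one orbit and $u$ is good.
\end{proof}

It remains to recall that transvections generate.

\begin{lemma}\label{Lgen}
The $T_u(r)$ generate a dense subgroup of $\SU(V)$, and their reductions
generate $\SU(V/\ell)$.
\end{lemma}

\begin{proof}
Over a finite field of odd order, each of the groups $\Sp$, $\SU$ and $\SL$
is generated by the transvections it contains \cite[Ch.\ 4, 8, 10]{Ta}. Null
vectors of $V/\ell$ lift to null vectors of $V$ by Hensel's lemma. This
proves the second claim when $A/\ell$ is a field. Otherwise
$V/\ell=L\oplus L^*$ for an $\mathbb F_\ell$-vector space $L$, and
$\SU(V/\ell)=\SL(L)$. A null vector is then a pair $u=(w,\xi)$ with
$w\ne0$, $\xi\ne0$ and $\xi(w)=0$, and $T_u(1)$ acts on $L$ as
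$z\mapsto z+\xi(z)w$. So the second claim holds in this case as well.

For the first claim we approximate successively. Suppose $\tau\in\SU(V)$ and
$\tau=1+\ell^mX$ with $m\ge1$. Then $X$ reduces to an element of the space
$\mathfrak s$ of skew-adjoint endomorphisms of $V/\ell$ with trace zero. Put
$N_u(z)=\ang{z,u}u$. If $X\equiv\sum r_iN_{u_i}\pmod\ell$ with $u_i$ null and
$r_i\in\ZZ$, then $\tau\equiv\prod T_{u_i}(\ell^mr_i)\pmod{\ell^{m+1}}$. So
it suffices to see that the $N_u$ span $\mathfrak s$ over $\mathbb F_\ell$.

For $d=2$, this says that the tensors $u\otimes u$ span the symmetric
tensors. For $d=3$, choose an orthonormal basis $(\epsilon_i)$ of $V/\ell$
for $\sqrt{-3}\,\ang{\cdot,\cdot}$. Then $\sqrt{-3}\,\mathfrak s$ is the
space of Hermitian matrices of trace zero. Choose $\lambda\in A/\ell$ with
$\lambda\bar\lambda=-1$. For $i\ne j$ the vector
$u=\epsilon_i+\lambda\epsilon_j$ is null, and in terms of matrix units
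\[
\sqrt{-3}\,N_u=E_{ii}-E_{jj}+\bar\lambda E_{ij}+\lambda E_{ji}.
\]
These matrices, together with those obtained from $-\lambda$ and
$\zeta\lambda$, span that space.
\end{proof}

\subsection{The hyperelliptic case}

\begin{theorem}\label{thhe}
Suppose $g\ge1$, $\ell$ is an odd prime, and $k$ is an algebraically closed
field with $2\ell\in k^\times$. For $R=\ZZ/\ell$ and $R=\ZZ_\ell$, both
$\mono_R(\calh_g\otimes k)$ and $\mono_R(\til\calh_g\otimes k)$ are
isomorphic to $\Sp_{2g}(R)$.
\end{theorem}

\begin{proof}
Take $d=2$ and $n=2g+2$. By Proposition \ref{Pall} and Lemma \ref{Lgen}, the
inclusions $\til G\subseteq G\subseteq\Sp(V)$ are equalities, and these
groups surject onto $\Sp(V/\ell)$. Now apply Lemma \ref{Lcompare}.
\end{proof}

\subsection{The trielliptic case}

Let $d=3$. The only thing left to compute is the determinant. The answer is
known; compare \cite[Cor.\ 2.7]{MN}, \cite[Th.\ 2]{Nes} and
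\cite[Prop.\ 2.5]{Rains}.

\begin{lemma}\label{Ldet}
The $\OO$-linear determinant maps $\Gamma$ onto $\mu_6$ and $\til\Gamma$
onto $\mu_3$.
\end{lemma}

\begin{proof}
Certainly $\det\Gamma\subseteq\OO^\times=\mu_6$. Let $D$ be a disc containing
exactly two branch points, and suppose that they have the same exponent; such
discs exist. Then $X=\psi^{-1}(D)$ is a torus with one boundary circle, so
$H=H_1(X)\oplus H_1(C-X)$, and $H_1(X)$ has rank one over $\OO$. Identify
$X\to D$ with the cover $y^3=x^2-1$ of $|x|\le3$, on which $y\mapsto\zeta y$
is $\sigma^{\pm1}$.

The half twist exchanging the two branch points rotates the circle $|x|=t$
through an angle which is $0$ for $t=3$ and increases to $\pi$ for $t\le2$.
Take its lift which is the identity outside $X$. For $|x|\ge2$ we have
$y=x^{2/3}(1-x^{-2})^{1/3}$, where the second factor is single-valued and
even. So over $|x|\le2$ the lift is $(x,y)\mapsto(-x,\zeta y)$. The elliptic
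involution $(x,y)\mapsto(-x,y)$ acts on $H_1(X)$ as $-1$. Hence the lift has
determinant $-\zeta^{\pm1}$, which generates $\mu_6$. Its square lies in
$\til\Gamma$, lifts the Dehn twist about $\partial D$, and has determinant
generating $\mu_3$.

If instead the two exponents differ, then $\partial D$ is split, and its
twist lifts to a transvection, of determinant one. Twists about discs
containing two branch points generate the pure braid group
\cite[\S9.3]{FM}. Their lifts therefore generate $\til\Gamma$ together with
$\sigma$, and $\det\sigma=\zeta^g$. So $\det\til\Gamma=\mu_3$.
\end{proof}

\begin{theorem}\label{thtri}
Suppose $g\ge2$, $\ell\ge5$ is prime, and $k$ is an algebraically closed
field with $3\ell\in k^\times$. For $R=\ZZ/\ell$ and $R=\ZZ_\ell$, and for
all components $\calt$ and $\til\calt$ in genus $g$,
\begin{align*}
\mono_R(\calt\otimes k)&\cong\{\tau\in \U_g(R):\det\tau\in\mu_6\},\\
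\mono_R(\til\calt\otimes k)&\cong\{\tau\in \U_g(R):\det\tau\in\mu_3\}.
\end{align*}
In particular, both groups contain $\SU_g(R)$.
\end{theorem}

\begin{proof}
Take $n=g+2$. By Proposition \ref{Pall} and Lemma \ref{Lgen}, the groups
$\til G\subseteq G$ contain $\SU(V)$, and their reductions contain
$\SU(V/\ell)$. Each of these four groups is therefore the full preimage of
its group of determinants. Now apply Lemmas \ref{Ldet} and \ref{Lcompare}.
\end{proof}

\begin{remark}\label{Rdet}
Since $\mu_6$ injects into $(\OO/\ell)^\times$, the group $\SU_g(R)$ has
index six in $\mono_R(\calt\otimes k)$ and index three in
$\mono_R(\til\calt\otimes k)$. The equality stated in \cite[Th.\ 3.9]{AP}
thus cannot hold. The slip occurs at the start of \cite[\S3.4.2]{AP}, where
containment in $\SU_g$ is inferred from preservation of the pairing and of
the $\ZZ[\zeta_3]$-action. These conditions give only containment in $\U_g$.
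The equality becomes true on the connected cyclic \'etale cover, of degree
six or three respectively, defined by the determinant character.
\end{remark}

\end{document}
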